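\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\cc{{\bf c}}
\def\En{{\mathcal E}}
\def\vol{{\rm vol}}
\def\one{{\bf 1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{condition}{Assumption}

\title{\bf Yaglom theorems for branching random walk among random obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A branching random walk on $\Z^d$ uses one offspring law on the open sites of a Bernoulli percolation and another on the closed sites. When both means are at most one, a Yaglom theorem was known only if both laws are critical. We treat the remaining regimes, under finite variance, in every dimension, for both the quenched and the annealed law. The main case is critical branching among soft or hard killing obstacles. Conditioned on survival up to time $n$, the population then has size of order $(\log n)^{2/d}$ (quenched) or $n^{2/(d+2)}$ (annealed). In both settings it converges, as a rescaled random measure, to the Yaglom limit of super-Brownian motion killed outside the unit ball. The limit law of the total mass depends only on $d$ and is not exponential.
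\end{abstract}

\section{Introduction: Models and results}

\subsection{Branching random walk in random environment}

Fix $d\ge1$ and $p\in(0,1)$. Under $\P_p$, the variables $\omega(x)$, $x\in\Z^d$, are independent and Bernoulli with parameter $p$. We call $x$ open if $\omega(x)=1$ and closed otherwise, and $\mathcal C(0)$ is the open cluster of the origin. Let $\mu_\circ,\mu_\bullet$ be offspring laws with means $m_\circ,m_\bullet$, and let $\sigma_\circ^2$ be the variance of $\mu_\circ$.

The process starts with one particle. In each generation, a particle is replaced by a number of children drawn from $\mu_\circ$ if its site is open and from $\mu_\bullet$ if its site is closed. Each child then jumps to a uniformly chosen neighbour. All these choices are independent. A particle $u$ has generation $|u|$ and position $S_u$. We put $Z_n(\cdot)=\sum_{|u|=n}\delta_{S_u}$ and $Z_n=Z_n(\Z^d)$. The quenched law with initial position $x$ is $\p_x^\omega$, with expectation $\e_x^\omega$. We write $\p^\omega=\p_0^\omega$, and $\p=\P_p\otimes\p^\omega$ is the annealed law, with expectation $\e$.

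The decay of the survival probability in models of this kind was raised as a problem by Engl\"ander \cite{Eng} and explored numerically by Engl\"ander and Sieben \cite{ES}. Engl\"ander and Peres \cite{EP} studied the case where one of the two laws is $\delta_1$. They found the quenched survival probability up to a factor $1+o(1)$ when the other law is critical and binary, and its logarithmic asymptotics when the other law is subcritical. Chen, Gu and Zhao \cite{CGZ} showed that the process dies out whenever $\max\{m_\circ,m_\bullet\}\le1$, unless both laws are $\delta_1$. For this whole range they put forward the problem of finding quenched and annealed Kolmogorov estimates and the corresponding Yaglom theorems. They solved the quenched problem for $m_\circ=m_\bullet=1$. There the environment averages out, and $Z_n/n$ conditioned on survival has an exponential limit. For critical branching Brownian motion with soft killing, Le Gall and V\'eber \cite{LGV} proved a homogenization theorem when the killing rate tends to zero.

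If $m_\bullet<m_\circ$, the environment does not average out. The mean $m_\circ^{-n}\e^\omega[Z_n]$ is the survival probability of one random walk among obstacles. Its logarithmic asymptotics are classical \cite{DV,Ant,Szn,BK}, and they come from a ball that is almost free of obstacles. Localization in such a ball was proved under the annealed law by Bolthausen \cite{Bol}, Sznitman (see \cite{Szn}) and Povel \cite{Pov}. Under the quenched law it was proved, for hard obstacles in $d\ge2$ and in probability, by Ding and Xu \cite{DX} and by Ding, Fukushima, Sun and Xu \cite{DFSX}. For the branching system these results describe only the first moment. To our knowledge, neither the ratio $\p^\omega(Z_n>0)/\e^\omega[Z_n]$ nor the conditional law of $Z_n$ has been determined when $m_\bullet<m_\circ\le1$.

\subsection{Main results}

Exchanging the two kinds of sites if necessary, we may order the means. The following assumption is in force throughout.

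\begin{condition}\label{A}
Both offspring laws have finite variance, $m_\bullet\le m_\circ$, and $0<m_\circ\le1$.
\end{condition}

Apart from the case $m_\circ=m_\bullet=1$ of \cite{CGZ}, there are four regimes:
\begin{itemize}
\item[\textbf{(I)}] $m_\bullet<m_\circ=1$ and $\sigma_\circ^2>0$;
\item[\textbf{(II)}] $m_\bullet<1$ and $\mu_\circ=\delta_1$;
\item[\textbf{(III)}] $m_\bullet<m_\circ<1$;
\item[\textbf{(IV)}] $m_\bullet=m_\circ<1$.
\end{itemize}
Hard killing, that is $m_\bullet=0$, is allowed. In that case \emph{quenched} statements assume that $d\ge2$ and $p>p_c(\Z^d)$, and ``for a.e.\ $\omega$'' refers to the event $\{\#\mathcal C(0)=\infty\}$. On a finite cluster the process is just a Galton--Watson process with finitely many types. The annealed statements need no such restriction.

We first describe the limit in regime (I). Let $B$ be the open Euclidean unit ball and $|B|$ its volume. Let $\lambda=\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\frac1{2d}\Delta$ in $B$, and $(T_t)$ the corresponding semigroup. Let $\varphi>0$ be the first eigenfunction, with $\|\varphi\|_2=1$, and let $\nu$ be the probability measure with density $\varphi/\int\varphi$. For bounded measurable $g\ge0$, let $v^g$ be the unique bounded nonnegative solution on $B$ of
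\begin{equation}\label{pde}
v_t=T_tg-\int_0^tT_{t-s}(v_s^2)\,ds .
\end{equation}
It is nondecreasing in $g$. Set
\[
\Phi(g):=\lim_{t\to\infty}e^{\lambda t}\nu(v_t^g),\qquad K_d:=\sup_{\beta>0}\Phi(\beta),
\]
where $\beta$ also stands for a constant function.

\begin{prop}\label{limitlaw}
\begin{enumerate}
\item[\textbf{(1)}] The limit $\Phi(g)$ exists, and $0<K_d\le\lambda$.
\item[\textbf{(2)}] There is a finite random measure $Y$ on $\R^d$, carried by $B$, such that for all bounded continuous $g\ge0$,
\begin{equation}\label{Ylaw}
E\big[e^{-Y(g)}\big]=1-\Phi(g)/K_d .
\end{equation}
\item[\textbf{(3)}] Its total mass $|Y|$ is a.s.\ positive, has mean $1/K_d$, and is not exponentially distributed.
\end{enumerate}
\end{prop}

Equation \eqref{pde} is the log-Laplace equation of super-Brownian motion killed on leaving $B$, and $Y$ is the Yaglom limit of that process. Such limits are studied by Liu, Ren, Song and Sun \cite{LRSS}. Our proofs do not use this interpretation.

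The quenched and annealed length scales are
\[
r_n:=\Big(\frac{d\log n}{\alpha}\Big)^{1/d},\qquad R_n:=\Big(\frac{2\lambda n}{d\alpha}\Big)^{1/(d+2)},\qquad\text{where }\alpha:=|B|\log\frac1p .
\]
Let $B(\cc,\rho)$ be the set of lattice points at Euclidean distance less than $\rho$ from $\cc\in\Z^d$. In regime (I), define
\[
X_n^{\rho,\cc}:=\frac{2}{\sigma_\circ^2\rho^2}\sum_{|u|=n}\delta_{(S_u-\cc)/\rho}.
\]
Finite measures on $\R^d$ carry the weak topology. Our first result is the quenched theorem.

\begin{thm}\label{quenched}
In regime (I), the following holds for a.e.\ $\omega$ as $n\to\infty$.
\begin{enumerate}
\item[\textbf{(1)}] $\displaystyle \p^\omega(Z_n>0)\sim\frac{2K_d}{\sigma_\circ^2r_n^2}\,\e^\omega[Z_n]$.
\item[\textbf{(2)}] Under $\p^\omega(\cdot\mid Z_n>0)$, the variable $\displaystyle\frac{Z_n}{\sigma_\circ^2r_n^2/2}$ converges in law to $|Y|$.
\item[\textbf{(3)}] There are random centres $\cc_n\in\Z^d$ such that, under $\p^\omega(\cdot\mid Z_n>0)$, the measure $X_n^{r_n,\cc_n}$ converges in law to $Y$, and the proportion of closed sites in $B(\cc_n,r_n)$ tends to $0$ in probability.
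\end{enumerate}
\end{thm}

The annealed law gives the same limit on a much larger scale.

\begin{thm}\label{annealed}
In regime (I), the three assertions of Theorem \ref{quenched} hold with $(\p^\omega,\e^\omega,r_n)$ replaced by $(\p,\e,R_n)$. The centres $\cc_n$ can be chosen to depend on $\omega$ only.
\end{thm}

Thus any amount of killing on the closed sites reduces the conditioned population from order $n$ to order $(\log n)^{2/d}$ or $n^{2/(d+2)}$. The normalization and the limit do not involve $\mu_\bullet$.

For the other regimes, define for $h\in[0,1]$
\[
\Psi(h):=\lim_{k\to\infty}m_\circ^{-k}\,\e^{\omega\equiv1}\big[1-(1-h)^{Z_k}\big],\qquad
\overline\Psi(h):=\lim_{k\to\infty}m_\circ^{-k}\,\e\big[1-(1-h)^{Z_k}\big].
\]
Both sequences are nonincreasing. The function $\Psi$ concerns the ordinary Galton--Watson process with offspring law $\mu_\circ$. If $m_\circ<1$, then $\Psi(1)>0$, and $1-\Psi(1-s)/\Psi(1)$ is the generating function of its classical Yaglom limit \cite[Chapter I]{AN}.

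\begin{thm}\label{others}
The following assertions hold under $\p$, and also under $\p^\omega$ for a.e.\ $\omega$.
\begin{enumerate}
\item[\textbf{(1)}] In regime (II), $\p(Z_n>0)\sim\e[Z_n]$ and $\p(Z_n=1\mid Z_n>0)\to1$.
\item[\textbf{(2)}] In regime (III), $\p(Z_n>0)\sim\Psi(1)\,\e[Z_n]$, and $Z_n$ conditioned on survival converges to the probability law with generating function $1-\Psi(1-s)/\Psi(1)$.
\item[\textbf{(3)}] In regime (IV), $\overline\Psi(1)>0$, and (2) holds with $\overline\Psi$ in place of $\Psi$.
\end{enumerate}
\end{thm}

Regime (II) is the subcritical model of \cite{EP}. Together with \cite{CGZ}, these theorems give the quenched Yaglom limit in every regime of Assumption \ref{A}. The Kolmogorov estimates are exact relative to the mean. We do not improve on the known asymptotics of the mean itself, which are
\[
m_\circ^{-n}\e^\omega[Z_n]=e^{-(\lambda+o(1))n/r_n^2},\qquad m_\circ^{-n}\e[Z_n]=e^{-(\frac{d+2}2\alpha+o(1))R_n^d}\qquad(m_\bullet<m_\circ).
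\]

The core of the proof is a deterministic statement, Proposition \ref{key}. It assumes only an upper bound on the volume with few obstacles and a lower bound on the logarithm of the mean. From these we derive convergence of the whole top of the spectrum, and then of the nonlinear equation for the generating functional. We never need the ball to be free of obstacles. The use of boxes of low obstacle density together with a quantitative Faber--Krahn inequality follows \cite{DX,DFSX}, and has its roots in \cite{Bol,Szn,Pov}. In the quenched case, a log-convexity inequality reduces the problem to the last $(\log n)^{O(1)}$ generations. This avoids identifying the optimal island and gives almost sure statements along the full sequence.

Section \ref{prel} sets up the generating functional and states the spectral lemmas. Section \ref{window} proves the deterministic statement, and Section \ref{random} deduces Theorems \ref{quenched}, \ref{annealed} and \ref{others}. The spectral lemmas and Proposition \ref{limitlaw} are proved in Section \ref{lems}. The letters $c,C$ denote positive finite constants that may change from line to line.

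\section{Preliminaries}\label{prel}

\subsection{Preliminary results on the generating functional}

Let $P$ be the transition operator of simple random walk. Let $G_x$ and $m(x)$ be the generating function and the mean of the offspring law at $x$. Put $w:=m/m_\circ\le1$, and for $h:\Z^d\to[0,1]$ define
\[
Mh:=m\,Ph,\qquad Wh:=w\,Ph,\qquad Vh(x):=1-G_x\big(1-Ph(x)\big).
\]
The linear operators $M$ and $W$ act on all bounded functions. The branching property gives
\begin{equation}\label{MV}
\e_x^\omega\Big[\sum_{|u|=n}h(S_u)\Big]=M^nh(x),\qquad \e_x^\omega\Big[1-\prod_{|u|=n}(1-h(S_u))\Big]=V^nh(x).
\end{equation}
In particular $\p_x^\omega(Z_n>0)=V^n1(x)$. With $\psi_x(a):=G_x(1-a)-1+m(x)a$, we have
\begin{equation}\label{psi}
(Mh-Vh)(x)=\psi_x(Ph(x)),\qquad 0\le\psi_x'(a)\le G_x''(1)\,a\le C\,m(x)\,a .
\end{equation}

\begin{lem}\label{basic}
The following bounds hold for every $\omega$. They remain true if the offspring law is changed to $\delta_0$ on any set of sites.
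\begin{enumerate}
\item[\textbf{(1)}] If $h'\le h$, then $0\le V^jh-V^jh'\le M^j(h-h')$. In particular $\|V^jh\|_\infty\le m_\circ^j\|h\|_\infty$.
\item[\textbf{(2)}] $\big(1-C\sum_{i<j}\|V^ih\|_\infty\big)M^jh\le V^jh\le M^jh$.
\item[\textbf{(3)}] In regime (I), $\|V^j1\|_\infty\le C/j$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $a\mapsto1-G_x(1-a)$ is nondecreasing and $m(x)$-Lipschitz, which gives (1). By \eqref{psi}, $(1-C\|h\|_\infty)_+Mh\le Vh\le Mh$, and (2) follows by iteration. In regime (I), we have $1-G_x(1-a)\le a-ca^2$ on $[0,1]$ at every site. At open sites this holds because $\psi_x(a)/a^2$ extends to a continuous positive function on $[0,1]$. At the other sites it holds because $m(x)\le m_\bullet<1$. So $b_j:=\|V^j1\|_\infty$ satisfies $b_{j+1}\le b_j-cb_j^2$, which gives (3).
\end{proof}

\subsection{Preliminary results on clear cells and eigenvalues}\label{cells}

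In this subsection $m_\bullet<m_\circ$. A \emph{window} is a quadruple $(\omega,\rho,J,y)$ with $\rho\ge2$, $y\in\Z^d$, and $J$ an integer satisfying
\[
\rho^{5/2}\le J\le\rho^{d+4}.
\]
Tile $\Z^d$ by cubes of side $\ell:=\lfloor\sqrt\rho\rfloor$, called cells. A cell is \emph{clear} if at most a fraction $\rho^{-1/2}$ of its sites are closed. Let $\Lambda$ be the union of the cells that meet $y+[-J,J]^d$, and let $D$ be the union of the clear cells of $\Lambda$. Put
\[
\vol:=\frac{\#D}{|B|\rho^d}.
\]
The \emph{centre} $\cc$ of the window is the lexicographically first point of $\Lambda$ that maximizes $\#(D\cap B(\cc,\rho))$. All limits below are taken as $\rho\to\infty$. Note that $\log\#\Lambda=O(\log\rho)=o(J/\rho^2)$.

\begin{lem}\label{volume}
For fixed $a\ge0$, uniformly in $J$ and $y$, we have $\P_p(\vol\ge a)\le e^{-(\alpha a+o(1))\rho^d}$.
\end{lem}

\begin{proof}
A given cell is clear with probability at most $\sum_{i\le\rho^{-1/2}\ell^d}\binom{\ell^d}{i}p^{\ell^d-i}=p^{(1+o(1))\ell^d}$. The event requires $k=\lceil a|B|\rho^d/\ell^d\rceil$ clear cells. These can be chosen in at most $(\#\Lambda)^k=e^{o(\rho^d)}$ ways.
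\end{proof}

When working in a window, we change the offspring law to $\delta_0$ outside $\Lambda$. This has no effect on the first $J$ generations under $\p_y^\omega$. Then $w=1$ outside the set
\[
\Xi:=\{x:\ x\text{ is closed or }x\notin\Lambda\},
\]
and $w\le m_\bullet/m_\circ<1$ on $\Xi$. We use the normalized inner product $\langle f,g\rangle:=\rho^{-d}\sum_xf(x)g(x)$, with norm $\|\cdot\|$. To a lattice function $f$ we attach the step function $\bar f(z):=f(\cc+\lfloor\rho z\rfloor)$ on $\R^d$, so that $\|\bar f\|_2=\|f\|$. Sets are rescaled in the same way. We write $f\to F$ if $\bar f\to F$ in $L^2(\R^d)$. Functions on $B$ or on $\Lambda$ are extended by zero.

The operator $Q:=\sqrt w\,P\sqrt w$ on $\ell^2(\Lambda)$ is symmetric, and
\begin{equation}\label{WQ}
W^j=\sqrt w\,Q^{j-1}\sqrt w\,P,\qquad j\ge1.
\end{equation}
Let $\theta=\theta_1\ge\theta_2\ge\cdots$ be its eigenvalues. Let $\phi\ge0$ be an eigenfunction for $\theta$ with $\|\phi\|=1$, and put $\pi:=P(\sqrt w\,\phi)$. Then $P(w\pi)=\theta\pi$, so $\pi$ is a left eigenfunction of $W$. Multiplication by $\varsigma(x):=(-1)^{|x-y|_1}$ anticommutes with $P$, $W$ and $Q$. Hence the spectrum of $Q$ is symmetric, and \eqref{WQ} gives
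\begin{equation}\label{crude}
\|W^j1\|_\infty\le(\#\Lambda)^{1/2}\theta^{j-1}.
\end{equation}

The next two lemmas are proved in Section \ref{lems}.

\begin{lem}\label{FK}
Let $b>0$. Along any sequence of windows with $\limsup\vol\le b$, we have $\liminf\rho^2(1-\theta)\ge\lambda b^{-2/d}$. Consequently, by \eqref{crude},
\[
W^J1(y)\le\exp\big(-(\lambda b^{-2/d}+o(1))J/\rho^2\big).
\]
\end{lem}

\begin{lem}\label{spec}
Consider a sequence of windows with $\limsup\vol\le1$ and $\rho^2(1-\theta)\to\lambda$.
\begin{enumerate}
\item[\textbf{(1)}] $\#(\Xi\cap B(\cc,\rho))=o(\rho^d)$.
\item[\textbf{(2)}] $\rho^2(1-\theta_2)\to\lambda_2$, and $\bar\pi\to\varphi$ in both $L^1(\R^d)$ and $L^2(\R^d)$.
\item[\textbf{(3)}] If $f\to F$ and $j/\rho^2\to t\in(0,\infty)$, then $W^jf\to T_t(F|_B)$. The same is true with $W$ replaced by $W_0:=\one_{\Xi^c}P$.
\item[\textbf{(4)}] For $\rho$ large and all $j\ge0$, $\|W^j1\|_\infty\le Ce^{-3\lambda j/(4\rho^2)}$.
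\end{enumerate}
\end{lem}

\section{Kolmogorov estimate and Yaglom theorem in one window}\label{window}

Put $N:=\sigma_\circ^2\rho^2/2$. Let $\gamma$ be $K_d/N$ in regime (I), $1$ in regime (II), and $\Psi(1)$ in regime (III).

\begin{prop}\label{key}
Assume regime (I), (II) or (III). Consider a sequence of windows with $\rho\to\infty$ such that
\begin{equation}\label{good}
\limsup\vol\le1,\qquad W^J1(y)\ge\exp\big(-(\lambda+o(1))J/\rho^2\big).
\end{equation}
Then $\p_y^\omega(Z_J>0)\sim\gamma\,\e_y^\omega[Z_J]$, and the proportion of closed sites in $B(\cc,\rho)$ tends to $0$. Moreover, under $\p_y^\omega(\cdot\mid Z_J>0)$:
\begin{itemize}
\item in regime (I), $X_J^{\rho,\cc}$ converges in law to $Y$;
\item in regime (II), $Z_J\to1$ in probability;
\item in regime (III), $Z_J$ converges to the law with generating function $1-\Psi(1-s)/\Psi(1)$.
\end{itemize}
\end{prop}

Since the sequence is arbitrary, the convergence is uniform over any families of windows that satisfy \eqref{good} uniformly.

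\begin{proof}
By \eqref{good} and \eqref{crude}, $\limsup\rho^2(1-\theta)\le\lambda$. By Lemma \ref{FK}, $\rho^2(1-\theta)\to\lambda$. So Lemma \ref{spec} applies, and its first part gives the claim about closed sites.

\paragraph{Step 1: reduction to the principal eigenfunction.}
Set $\pi_i:=(1+(-1)^i\varsigma)\pi$. For bounded $H$,
\begin{equation}\label{left}
\langle\pi_i,WH\rangle=\theta\langle\pi_{i+1},H\rangle .
\end{equation}
The functions $\bar\varsigma$ tend to $0$ in the weak-$*$ topology of $L^\infty$. By Lemma \ref{spec}(2), for either parity of $i$, we have $\bar\pi_i\to\varphi$ weakly in $L^2$ and $\langle\pi_i,1\rangle\to\int\varphi$. For $h:\Z^d\to[0,1]$ and $0\le j\le k:=\lfloor J/2\rfloor$, define
\[
a_j(h):=(m_\circ\theta)^{-j}\,\frac{\langle\pi_{J-j},V^jh\rangle}{\langle\pi_J,1\rangle}.
\]
We have $a_0(h)\le1$. By \eqref{left} and \eqref{psi},
\begin{equation}\label{incr}
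0\le a_j(h)-a_{j+1}(h)\le C(m_\circ\theta)^{-j}\,\langle\pi,G_\cdot''(1)\rangle\,\|V^jh\|_\infty^2 .
\end{equation}
We claim that, uniformly in $h$,
\begin{equation}\label{reduce}
\frac{V^Jh(y)}{M^J1(y)}=a_k(h)+O(e^{-c\sqrt\rho}).
\end{equation}

Indeed, Lemma \ref{spec}(4) gives $\|V^kh\|_\infty\le Ce^{-c\sqrt\rho}$. By Lemma \ref{basic},
\[
V^Jh(y)=\big(1+O(Je^{-c\sqrt\rho})\big)M^{J-k}V^kh(y).
\]
The eigenvalues $\pm\theta$ of $Q$ have eigenfunctions $\phi$ and $\varsigma\phi$, and all other eigenvalues have modulus at most $\theta_2$. So \eqref{WQ} gives
\[
\Big|W^iH(y)-\theta^{i-1}\sqrt{w(y)}\,\phi(y)\langle\pi_i,H\rangle\Big|\le(\#\Lambda)^{1/2}\theta_2^{i-1}\|H\|_\infty .
\]
Apply this with $(i,H)=(J,1)$ and with $(i,H)=(J-k,m_\circ^{-k}V^kh)$. In the second case $H\le W^k1$, which is bounded by \eqref{crude}. With $\Pi:=\theta^{J-1}\sqrt{w(y)}\,\phi(y)\langle\pi_J,1\rangle$, we find that both
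\[
|W^J1(y)-\Pi|\qquad\text{and}\qquad\big|m_\circ^{-J}M^{J-k}V^kh(y)-\Pi\,a_k(h)\big|
\]
are at most
\[
\#\Lambda\cdot\theta_2^{J-k-1}\theta^{k-1}=\exp\Big(-\Big(\frac{\lambda+\lambda_2}2+o(1)\Big)\frac J{\rho^2}\Big).
\]
By \eqref{good}, this is at most $e^{-c\sqrt\rho}\,W^J1(y)$. Hence \eqref{reduce} holds.

For $\rho$ large we also have $\theta^{-j}\le e^{5\lambda j/(4\rho^2)}$ for all $j$. This bound is used below together with Lemma \ref{spec}(4).

\paragraph{Step 2: regimes (III) and (II).}
In regime (III), \eqref{incr} and $\|V^jh\|_\infty\le m_\circ^j$ give $a_j(h)-a_k(h)\le Cm_\circ^{j/2}$. Fix $j$ and a constant $h\in[0,1]$. If $x$ is at distance more than $j$ from $\Xi$, then $V^jh(x)$ equals its value in the fully open environment. By Lemma \ref{spec}(1) and (2), the $\pi$-mass of the remaining sites tends to $0$. Hence
\[
a_j(h)\to m_\circ^{-j}\,\e^{\omega\equiv1}\big[1-(1-h)^{Z_j}\big].
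\]
Letting $j\to\infty$, we get $a_k(h)\to\Psi(h)$. The assertions follow from \eqref{reduce} and \eqref{MV}.

In regime (II), $G''_x(1)=0$ outside $\Xi$. Since $\pi$ is a left eigenfunction,
\[
\langle\pi,\one_\Xi\rangle\le C\langle\pi,1-w\rangle=C(1-\theta)\langle\pi,1\rangle\le C\rho^{-2}.
\]
So \eqref{incr} and Lemma \ref{spec}(4) give $a_j(1)-a_k(1)\le Ce^{-\lambda j/(4\rho^2)}$. Moreover $Vh\ge W_0h$, so $V^j1\ge W_0^j\one_{B(\cc,\rho)}$. If $j/\rho^2\to t>0$, then Lemma \ref{spec}(3) yields
\[
\liminf a_j(1)\ge e^{\lambda t}\nu(T_t1)=1.
\]
Letting $t\to\infty$, we get $a_k(1)\to1$. Thus $\p_y^\omega(Z_J>0)\sim\e_y^\omega[Z_J]$, which forces $\p_y^\omega(Z_J\ge2\mid Z_J>0)\to0$.

\paragraph{Step 3: regime (I), the nonlinear equation.}
Here $M=W$. Let $i=\lceil\rho^2\rceil$. For $j\ge i$ and any $h$, Lemmas \ref{basic} and \ref{spec}(4) give
\[
V^jh\le W^{j-i}V^i1\le C\rho^{-2}e^{-3\lambda j/(4\rho^2)}.
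\]
Summing \eqref{incr}, we obtain
\begin{equation}\label{tail}
0\le N\big(a_j(h)-a_k(h)\big)\le Ce^{-\lambda j/(4\rho^2)},\qquad\rho^2\le j\le k .
\end{equation}
Let $g\ge0$ be bounded and continuous on $\R^d$, and suppose that $Nh(x)=g((x-\cc)/\rho)+o(1)$ uniformly in $x$. We show that
\begin{equation}\label{finite}
Na_j(h)\to e^{\lambda t}\nu(v_t^g)\qquad\text{if }j/\rho^2\to t\in(0,\infty).
\end{equation}

By Lemma \ref{basic}(1) and \eqref{left}, replacing $h$ with $h\one_{B(\cc,\rho)}$ changes $Na_j(h)$ by at most $C\langle\pi,\one_{B(\cc,\rho)^c}\rangle$. This tends to $0$ by Lemma \ref{spec}(2). We make this replacement and put $u_j:=NV^jh$. Then $0\le u_j\le C$, $u_0\to g\one_B$, and
\[
u_j=W^ju_0-\rho^{-2}\sum_{i<j}W^{j-1-i}\Gamma(u_i),\qquad\Gamma(u)(x):=\rho^2N\psi_x\big(Pu(x)/N\big).
\]
On functions with values in a fixed bounded interval of $[0,\infty)$, the map $\Gamma$ has two properties. First, $\|\Gamma(u)-\Gamma(u')\|\le C\|u-u'\|$ by \eqref{psi}. Second, if $u\to U$ and $U$ vanishes outside $B$, then $\Gamma(u)\to U^2$. To see the second property, note that $Pu\to U$, and that $\psi_x(a)\sim\sigma_\circ^2a^2/2$ as $a\to0$ for $x\notin\Xi$. So $\Gamma(u)=(1+o(1))(Pu)^2$ uniformly outside $\Xi$. On $\Xi$ we have $\Gamma(u)\le CPu$, and $\|\one_\Xi Pu\|\to0$ by Lemma \ref{spec}(1).

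Let $\tilde v_i(x)$ be the average of $v^g_{i/\rho^2}$ over the cube $(x-\cc+[0,1)^d)/\rho$. Since $s\mapsto v_s^g$ is continuous in $L^2$, we have $\tilde v_i\to v_s^g$ whenever $i/\rho^2\to s$. Define
\[
\delta_j:=\Big\|W^ju_0-\rho^{-2}\sum_{i<j}W^{j-1-i}\Gamma(\tilde v_i)-\tilde v_j\Big\| .
\]
As $W$ is a contraction for $\|\cdot\|$, the numbers $\delta_j$ are bounded when $j/\rho^2$ is bounded. By Lemma \ref{spec}(3), dominated convergence and \eqref{pde}, $\delta_j\to0$ whenever $j/\rho^2$ has a positive finite limit. The errors $e_j:=\|u_j-\tilde v_j\|$ satisfy $e_j\le\delta_j+C\rho^{-2}\sum_{i<j}e_i$. By Gronwall's inequality and dominated convergence,
\[
e_j\le\delta_j+Ce^{Cj/\rho^2}\rho^{-2}\sum_{i<j}\delta_i\to0\qquad\text{if }j/\rho^2\to t .
\]
So $u_j\to v_t^g$. Pairing with $\pi_{J-j}$, which converges weakly to $\varphi$, proves \eqref{finite}. Combining \eqref{finite} with \eqref{tail} and letting $t\to\infty$, we conclude that
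\begin{equation}\label{Phi}
Na_j(h)\to\Phi(g)\qquad\text{whenever }j\le k\text{ and }j/\rho^2\to\infty .
\end{equation}

\paragraph{Step 4: regime (I), survival probability and conditional law.}
For each $\beta>0$ we have $a_k(1)\ge a_k(\beta/N)$ once $N\ge\beta$. So \eqref{Phi} gives $\liminf Na_k(1)\ge K_d$.

For the upper bound, fix $\varepsilon>0$ and take an even integer $i\sim\varepsilon\rho^2$. By Lemma \ref{basic}(3), $V^i1\le\beta/N$ with $\beta=C/\varepsilon$. Since $i$ is even, $a_k(1)\le\theta^{-i}a_{k-i}(\beta/N)$. Hence
\[
\limsup Na_k(1)\le e^{\lambda\varepsilon}\Phi(\beta)\le e^{\lambda\varepsilon}K_d .
\]
Thus $Na_k(1)\to K_d$, and \eqref{reduce} gives the Kolmogorov estimate.

Now write $X=X_J^{\rho,\cc}$ and take $h(x)=1-\exp(-g((x-\cc)/\rho)/N)$. By \eqref{MV}, \eqref{reduce} and \eqref{Phi},
\[
\e_y^\omega\big[1-e^{-X(g)}\mid Z_J>0\big]=\frac{V^Jh(y)}{V^J1(y)}\to\frac{\Phi(g)}{K_d}.
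\]
The conditional mean of $X(1)$ tends to $1/K_d$. Also $\Phi(g)=0$ when $g$ vanishes on $B$, so the mass of $X$ outside $2B$ tends to $0$ in probability. The conditional laws of $X$ are therefore tight. They converge to a law satisfying \eqref{Ylaw}.
\end{proof}

\section{Random environment: proofs of Theorems \ref{quenched}, \ref{annealed} and \ref{others}}\label{random}

In this section $M$, $W$, $V$ and $Q=\sqrt wP\sqrt w$ refer to the environment on all of $\Z^d$. We put
\[
A_n:=W^n1(0)=m_\circ^{-n}\e^\omega[Z_n].
\]
We shall use the following standard bound. For each $r$ there is a point $x_r\in B(0,r)$ from which simple random walk stays in $B(0,r)$ for $j$ steps with probability at least
\begin{equation}\label{stay}
\exp\big(-(\lambda+o(1))j/r^2\big),
\end{equation}
where $o(1)\to0$ as $r\to\infty$, uniformly in $j$. To see this, let $x_r$ maximize the principal eigenfunction of $P$ restricted to $B(0,r)$, and bound the eigenvalue from below with the test function $\varphi(\cdot/r)$.

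\subsection{Quenched results in regimes (I)--(III)}

For $2^{i-1}<n\le2^i$, set $\rho:=r_{2^i}$ and $J:=\lceil\rho^{d+3}\rceil$. Since $\rho\sim r_n$, it is enough to prove the statements with $\rho$ in place of $r_n$. To each $y\in[-n,n]^d$ we attach the window $(\omega,\rho,J,y)$, with centre $\cc(y)$. Constants may now depend on $\omega$.

\paragraph{Step 1: two almost sure bounds.}
We have $\alpha\rho^d=d\log2^i$. By Lemma \ref{volume}, the probability that some $y\in[-2^i,2^i]^d$ has $\vol\ge1+\varepsilon$ is at most $2^{-id(\varepsilon+o(1))}$. This is summable in $i$. So, almost surely,
\begin{equation}\label{qvol}
\limsup_{n\to\infty}\ \max_{y\in[-n,n]^d}\vol\le1 .
\end{equation}
Next, for a.e.\ $\omega$,
\begin{equation}\label{qlow}
A_n\ge\exp\big(-(\lambda+o(1))n/\rho^2\big).
\end{equation}
This is the easy half of the asymptotics in \cite{Ant,BK}, and we recall the argument. Fix $\varepsilon\in(0,1)$, and put $r=(1-\varepsilon)\rho$ and $L=n^{1-\varepsilon/2}$. A given ball $B(x,r)$ is open with probability $n^{-d(1-\varepsilon)^d+o(1)}$. Take the points $x\in[-L,L]^d$ of a grid of mesh $3\lceil\log n\rceil^2$. There are $n^{d(1-\varepsilon/2)+o(1)}$ of them, and their balls are disjoint. With probability at least $1-\exp(-n^{d\varepsilon/3})$, one of these balls is open. By the Borel--Cantelli lemma, this happens a.s.\ for all large $n$.

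If $m_\bullet>0$, the walk can follow a path of length $O(L)$ to $x+x_r$, at a cost $e^{-O(L)}$, and then stay in the ball. As $L=o(n/\rho^2)$, \eqref{stay} gives \eqref{qlow} on letting $\varepsilon\downarrow0$.

If $m_\bullet=0$, we require in addition that $x$ be joined by an open path to distance $(\log n)^2$. By the FKG inequality this costs at most a constant factor, and the events remain independent. We then use three standard facts about supercritical percolation, in their site versions.
\begin{itemize}
\item The infinite cluster is unique \cite[Chapter 8]{Gri}.
\item The probability that $\mathcal C(0)$ is finite and reaches distance $k$ decays exponentially in $k$ \cite[Chapter 8]{Gri}.
\item Almost surely on $\{\#\mathcal C(0)=\infty\}$, each $x\in\mathcal C(0)$ is joined to $0$ by an open path of length $O(|x|)$ \cite{AP}.
\end{itemize}
The first two show that, for large $n$, the open ball lies in $\mathcal C(0)$. The third provides an open path of length $O(L)$, and we conclude as before.

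\paragraph{Step 2: the last $J$ generations start from a good window.}
Let $q_j:=(\sum_xQ^j(0,x)^2)^{1/2}$. By the spectral theorem, $q_j^2$ is the $2j$-th moment of a probability measure on $[-1,1]$. H\"older's inequality therefore gives $q_j\le q_n^{j/n}$ for $j\le n$. Note that $w(0)>0$ and $A_j=\sqrt{w(0)}\,(Q^{j-1}\sqrt w)(0)$. Consequently,
\[
A_j\le(2j)^{d/2}q_{j-1},\qquad q_n\le Q^n1(0)\le A_n/\sqrt{w(0)} .
\]
Together with \eqref{qlow}, this shows that for some $\eta_n\to0$,
\[
A_{n-J}\le Cn^{d/2}A_n^{1-(J+1)/n}\le Cn^{d/2}A_n\exp\big((\lambda+\eta_n)J/\rho^2\big).
\]
Call $y\in[-n,n]^d$ \emph{good} if $W^J1(y)\ge\exp(-(\lambda+\eta_n+\rho^{-1/2})J/\rho^2)$, and \emph{bad} otherwise. Since $J\rho^{-5/2}\ge\rho^{d+1/2}\gg\log n$, for large $n$ we have
\begin{equation}\label{bad}
\sum_{y\ {\rm bad}}M^{n-J}(0,y)\,\e_y^\omega[Z_J]\le Cn^{d/2}e^{-J\rho^{-5/2}}\,\e^\omega[Z_n]\le n^{-1}\e^\omega[Z_n].
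\end{equation}
By \eqref{qvol}, the windows of the good points satisfy \eqref{good} uniformly.

\paragraph{Step 3: a single ancestor.}
Let $\mathcal N$ be the number of particles of generation $n-J$ that have descendants in generation $n$. Put $H(y):=\p_y^\omega(Z_J>0)\one_{[-n,n]^d}(y)$. By \eqref{qvol} and Lemma \ref{FK}, $\|H\|_\infty\le e^{-c\rho^{d+1}}\le n^{-2}$ for large $n$. So Lemma \ref{basic} gives
\[
\p^\omega(\mathcal N\ge1)=V^{n-J}H(0)\ge(1-C/n)M^{n-J}H(0)=(1-C/n)\,\e^\omega[\mathcal N].
\]
It follows that
\[
\e^\omega[\mathcal N;\mathcal N\ge2]\le2\big(\e^\omega[\mathcal N]-\p^\omega(\mathcal N\ge1)\big)=o(\e^\omega[\mathcal N]).
\]
On $\{Z_n>0\}$, let $u$ be the lexicographically first particle counted by $\mathcal N$, and set $\cc_n:=\cc(S_u)$. By the branching property at time $n-J$, uniformly over measurable $F$ with $|F|\le1$,
\[
\e^\omega\big[F(\cc_n,Z_n(\cdot));Z_n>0\big]=\sum_yM^{n-J}(0,y)\,\e_y^\omega\big[F(\cc(y),Z_J(\cdot));Z_J>0\big]+o(\e^\omega[\mathcal N]).
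\]
By \eqref{bad}, the bad points contribute $o(\gamma)\e^\omega[Z_n]$ to this sum. Proposition \ref{key} applies uniformly to the good points. Taking $F=1$, we get
\[
\p^\omega(Z_n>0)\sim\e^\omega[\mathcal N]\sim\gamma\,\e^\omega[Z_n].
\]
For general $F$, we see that the conditional law of $(\cc_n,Z_n(\cdot))$ is within $o(1)$, in total variation, of a mixture of the conditional laws in good windows. This proves Theorem \ref{quenched} and the quenched parts of Theorem \ref{others}(1) and (2). \qed

\subsection{Annealed results in regimes (I)--(III)}\label{ann}

We use the single window $(\omega,\rho,J,y)=(\omega,R_n,n,0)$, and let $\cc_n$ be its centre. Note that $\lambda n/\rho^2=\frac d2\alpha\rho^d$. The function
\[
I(a):=\alpha\Big(a+\frac d2a^{-2/d}\Big),\qquad a>0,
\]
has its unique minimum at $a=1$, where it equals $\alpha(d+2)/2$. By stationarity $\E_p[A_n]=\E_p[W^n1(x_\rho)]$. Requiring $B(0,\rho)$ to be open and using \eqref{stay}, we get
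\begin{equation}\label{alow}
\E_p[A_n]\ge e^{-(I(1)+o(1))\rho^d}.
\end{equation}
For $0\le a<b<\infty$, Lemmas \ref{volume} and \ref{FK} give
\[
\E_p[A_n;\,a\le\vol\le b]\le\exp\big(-(I(b)-\alpha(b-a)+o(1))\rho^d\big).
\]
Since $A_n\le1$, we also have $\E_p[A_n;\vol\ge d+2]\le e^{-(2I(1)+o(1))\rho^d}$. Fix $\varepsilon\in(0,1)$, and cover $[0,1-\varepsilon]\cup[1+\varepsilon,d+2]$ by finitely many sufficiently short intervals. By \eqref{alow}, for some $c(\varepsilon)>0$ and all large $n$,
\[
\E_p[A_n;\,|\vol-1|>\varepsilon]\le e^{-c(\varepsilon)\rho^d}\,\E_p[A_n].
\]
Furthermore, Lemma \ref{volume} gives
\[
\E_p\Big[A_n;\ \vol\ge1-\varepsilon,\ A_n<e^{-\lambda(1+4\varepsilon/d)n/\rho^2}\Big]\le e^{-(I(1)+\alpha\varepsilon+o(1))\rho^d}.
\]
Hence we can let $\varepsilon=\varepsilon_n\to0$ so slowly that the event
\[
\mathcal G_n:=\Big\{\vol\le1+\varepsilon_n,\ A_n\ge e^{-\lambda(1+4\varepsilon_n/d)n/\rho^2}\Big\}
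\]
satisfies $\E_p[A_n;\mathcal G_n^c]\le\rho^{-3}\E_p[A_n]$ for large $n$. In particular,
\[
\p(Z_n>0,\ \omega\notin\mathcal G_n)\le\rho^{-3}\,\e[Z_n]=o(\gamma)\,\e[Z_n].
\]
Proposition \ref{key} holds uniformly for $\omega\in\mathcal G_n$. Integrating over $\mathcal G_n$ gives $\p(Z_n>0)\sim\gamma\,\e[Z_n]$. It also shows that the annealed conditional law is, up to $o(1)$ in total variation, a mixture of the quenched conditional laws with $\omega\in\mathcal G_n$. This proves Theorem \ref{annealed} and the annealed parts of Theorem \ref{others}(1) and (2). \qed

\subsection{Equal means: proof of Theorem \ref{others}(3)}

In regime (IV), $M=m_\circ P$. Fix a constant $h\in[0,1]$ and put $H_k:=m_\circ^{-k}V^kh$, so that $H_k\le h$. By Lemma \ref{basic}, for $n\ge k$,
\begin{equation}\label{equal}
(1-Cm_\circ^k)\,P^{n-k}H_k(0)\le H_n(0)\le P^{n-k}H_k(0).
\end{equation}
By definition, $\E_p[H_k(0)]\to\overline\Psi(h)\le h$. Taking expectations in \eqref{equal} with $h=1$ and $k$ large shows that $\overline\Psi(1)>0$.

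The field $H_k$ is stationary, and $H_k(x)$ depends only on the sites within distance $k$ of $x$. Changing $\omega(x')$ therefore changes $P^{n-k}H_k(0)$ by at most $\sum_{|x-x'|_1\le k}P^{n-k}(0,x)$. The squares of these numbers, summed over $x'$, are at most $C(k)n^{-1/2}$. McDiarmid's inequality and the Borel--Cantelli lemma give $P^{n-k}H_k(0)\to\E_p[H_k(0)]$ a.s.

Letting $k\to\infty$ in \eqref{equal}, we find that a.s.\ $H_n(0)\to\overline\Psi(h)$ for all rational $h\in[0,1]$. The case $h=1$ gives the Kolmogorov estimates, since $\e^\omega[Z_n]=m_\circ^n$. The conditional generating functions, quenched and annealed, converge at rational $s$ to $1-\overline\Psi(1-s)/\overline\Psi(1)$. This limit tends to $1$ as $s\uparrow1$, so the conditional laws converge to a probability law. \qed

\section{Proof of technical lemmas}\label{lems}

For a bounded open set $\Omega\subset\R^d$, let $\lambda(\Omega)$ be the first Dirichlet eigenvalue of $-\frac1{2d}\Delta$. We use the quantitative Faber--Krahn inequality of Brasco, De Philippis and Velichkov \cite{BDV}:
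\begin{equation}\label{BDV}
|\Omega|^{2/d}\lambda(\Omega)-|B|^{2/d}\lambda\ \ge\ c\,\inf_{B'}\Big(\frac{|\Omega\triangle B'|}{|\Omega|}\Big)^2,
\end{equation}
where $c>0$ depends only on $d$, and $B'$ runs over the balls with $|B'|=|\Omega|$. For $d=1$ this is elementary, since $\lambda(\Omega)$ is determined by the longest component of $\Omega$.

\begin{proof}[Proof of Lemma \ref{FK}]
For $f\in\ell^2(\Lambda)$, put $g:=\sqrt wf$ and
\begin{equation}\label{energy}
\En(f):=\rho^2\langle f,(1-Q)f\rangle=\rho^2\langle g,(1-P)g\rangle+\rho^2\langle1-w,f^2\rangle .
\end{equation}
Here $\langle g,(1-P)g\rangle=\frac{\rho^{-d}}{2d}\sum_e(\nabla_eg)^2$, where $e$ runs over the unoriented edges of $\Z^d$ and $\nabla_eg$ is the increment along $e$.

Let $F$ be the continuous function that equals $g(x)$ at $(x-\cc)/\rho$ and is multilinear on each cube of this grid. On a cube, each partial derivative of $F$ is a convex combination of difference quotients along parallel edges. Jensen's inequality gives the first of the following bounds:
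\begin{equation}\label{interp}
\frac1{2d}\|\nabla F\|_2^2\le\rho^2\langle g,(1-P)g\rangle,\qquad\|F-\bar g\|_2^2+\|f-g\|^2\le C\rho^{-2}\En(f).
\end{equation}
The second follows from \eqref{energy} and $(1-\sqrt w)^2\le1-w$.

Let $U\subset\Lambda$ be a cell that is not clear, and let $g_U$ be the average of $g$ on $U$. The Poincar\'e inequality says that $\sum_U(g-g_U)^2\le C\ell^2\sum_{e\subset U}(\nabla_eg)^2$. Since $\#(U\cap\Xi)\ge\rho^{-1/2}\ell^d$, we also have
\[
\rho^{-1/2}\ell^dg_U^2\le2\sum_{U\cap\Xi}g^2+2\sum_U(g-g_U)^2 .
\]
Therefore
\[
\sum_Ug^2\le C\rho^{1/2}\Big(\sum_{U\cap\Xi}f^2+\rho\sum_{e\subset U}(\nabla_eg)^2\Big).
\]
Sum over these cells, and use \eqref{interp} and the fact that $1-w\ge c$ on $\Xi$. This gives
\begin{equation}\label{conc}
\|F\one_{\bar D^c}\|_2^2\le C\rho^{-1/2}\En(f).
\end{equation}

Now take $f=\phi$, so that $\En(\phi)=\rho^2(1-\theta)$. Passing to a subsequence, we may assume that this quantity is bounded. Put $\Omega:=\{F>\rho^{-1/8}\}$ and $\tilde F:=(F-\rho^{-1/8})_+\in H_0^1(\Omega)$. By \eqref{conc},
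\[
|\Omega\setminus\bar D|\le C\rho^{-1/4},\qquad\|F-\tilde F\|_2\le\rho^{-1/8}|\bar D|^{1/2}+C\rho^{-1/4}.
\]
Since $|\bar D|=|B|\vol$ is bounded, $\|\tilde F\|_2\to1$. Using $\tilde F$ as a test function, we obtain
\begin{equation}\label{Omega}
\lambda(\Omega)\le\rho^2(1-\theta)+o(1),\qquad|\Omega\setminus\bar D|\to0 .
\end{equation}
As $|\Omega|\le b|B|+o(1)$, the lemma follows from \eqref{BDV}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spec}]
We keep the notation of the previous proof. It suffices to prove (1)--(3) along a further subsequence of any given subsequence.

\paragraph{Step 1: the clear set is a ball.}
By \eqref{Omega} and \eqref{BDV}, we have $|\Omega|\to|B|$ and $|\Omega\triangle B'|\to0$ for suitable unit balls $B'$. Since $|\Omega\setminus\bar D|\to0$ and $|\bar D|\le|B|+o(1)$, it follows that $|\bar D\triangle B'|\to0$. In particular, the centre of $B'$ is within $o(1)$ of $\bar D$. By the maximality in the definition of $\cc$, we get $|\bar D\cap B|\to|B|$, and hence
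\[
|\bar D\triangle B|\to0 .
\]
This implies (1), because $\#(\Xi\cap D)\le\rho^{-1/2}\#D$.

\paragraph{Step 2: compactness.}
Suppose that $\|f\|+\En(f)$ is bounded. By \eqref{interp}, $F$ is bounded in $H^1(\R^d)$, and hence in $L^q$ for some $q>2$. By \eqref{conc}, H\"older's inequality and Step 1, $\|F\one_{B^c}\|_2\to0$. Rellich's theorem then yields a subsequence and a function $F_\infty\in H^1(\R^d)$ vanishing a.e.\ outside $B$, so that $F_\infty\in H_0^1(B)$, with
\begin{equation}\label{compact}
f\to F_\infty,\qquad g\to F_\infty,\qquad\frac1{2d}\|\nabla F_\infty\|_2^2\le\liminf\rho^2\langle g,(1-P)g\rangle\le\liminf\En(f).
\end{equation}
For $f=\phi$, the limit is nonnegative, has norm one, and has energy at most $\lambda$. So $\phi\to\varphi$ and $\sqrt w\phi\to\varphi$. Comparing \eqref{compact} with \eqref{energy}, we also find that
\begin{equation}\label{nokill}
\rho\,\|\one_\Xi\phi\|\to0 .
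\end{equation}

\paragraph{Step 3: convergence of the spectrum.}
For any $\chi:\Z^d\to\R$, the equation $Q\phi=\theta\phi$ gives the usual ground state identity
\[
\langle\chi\phi,(\theta-Q)\chi\phi\rangle=\frac{\rho^{-d}}2\sum_{x,x'}Q(x,x')\phi(x)\phi(x')\big(\chi(x)-\chi(x')\big)^2 .
\]
Since $Q(x,x')\le P(x,x')$ and $2\phi(x)\phi(x')\le\phi(x)^2+\phi(x')^2$, we deduce that
\begin{equation}\label{IMS}
\En(\chi\phi)\le\rho^2(1-\theta)\|\chi\phi\|^2+\frac{\rho^{2-d}}2\sum_{x,x'}\phi(x)^2P(x,x')\big(\chi(x)-\chi(x')\big)^2 .
\end{equation}
Take $\chi(x)=\chi_0((x-\cc)/\rho)$ with $\chi_0\in C_c^\infty(B)$. Then $\chi\phi\to\chi_0\varphi$, and the right side of \eqref{IMS} tends to
\[
\lambda\int\chi_0^2\varphi^2+\frac1{2d}\int\varphi^2|\nabla\chi_0|^2=\frac1{2d}\int|\nabla(\chi_0\varphi)|^2 .
\]
These convergences are uniform for $\chi_0$ in a bounded subset of a finite-dimensional space. The functions $\chi_0\varphi$ exhaust $C_c^\infty(B)$. By the min-max principle, $\limsup\rho^2(1-\theta_i)\le\lambda_i$ for every fixed $i$.

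Let $\phi_i$ be orthonormal eigenfunctions for the $\theta_i$. By \eqref{compact} and diagonal extraction, $\phi_i\to\varphi_i$ and $\sqrt w\phi_i\to\varphi_i$ for all $i$. The $\varphi_i\in H_0^1(B)$ are orthonormal, and
\[
\frac1{2d}\|\nabla\varphi_i\|_2^2\le\liminf\rho^2(1-\theta_i)\le\lambda_i .
\]
By induction on $i$ and the variational characterization of $\lambda_i$, each $\varphi_i$ is an eigenfunction for $\lambda_i$, and $\rho^2(1-\theta_i)\to\lambda_i$. In particular, the $\varphi_i$ form an orthonormal basis of $L^2(B)$.

\paragraph{Step 4: proof of (2).}
Only the convergence of $\pi$ remains. We use a weight of Agmon type. Take $\chi(x)=(e^{|x-\cc|/\rho}-e^2)_+$. For neighbours $x,x'$ we have $\rho|\chi(x)-\chi(x')|\le C(1+\chi(x))$. So \eqref{IMS} gives
\[
\En(\chi\phi)\le C(1+\|\chi\phi\|^2).
\]
Suppose that $\|\chi\phi\|$ stayed away from $0$ along a subsequence. Then $\chi\phi/\|\chi\phi\|$ would have norm one and bounded energy, and would vanish on $B(\cc,2\rho)$. This contradicts \eqref{compact}. So $\|\chi\phi\|\to0$, and $e^{|z|}\bar\phi(z)$ is bounded in $L^2$. The same is then true of $e^{|z|}\bar\pi(z)$.

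The operator $P$ averages translations by $1/\rho$ on the rescaled grid, so it preserves $L^2$ limits. Hence $\pi=P(\sqrt w\phi)\to\varphi$. The weighted bound and the Cauchy--Schwarz inequality upgrade this to convergence in $L^1$.

\paragraph{Step 5: proof of (3).}
Expand $Q^{j-1}$ in \eqref{WQ} in eigenfunctions. For fixed $i$, the eigenvalue $\theta_i$ contributes
\[
\theta_i^{j-1}\big\langle f,P(\sqrt w\phi_i)\big\rangle\sqrt w\phi_i\ \to\ e^{-\lambda_it}\Big(\int F\varphi_i\Big)\varphi_i
\]
to $W^jf$. The eigenvalue $-\theta_i$ has eigenfunction $\varsigma\phi_i$. Its contribution tends to $0$, because $\bar\varsigma\to0$ in the weak-$*$ sense. After the eigenvalues $\pm\theta_1,\dots,\pm\theta_i$ are removed, the remainder has norm at most $\theta_{i+1}^{j-1}\|f\|$, which tends to $e^{-\lambda_{i+1}t}\|F\|_2$. Letting $i\to\infty$ proves (3) for $W$.

The operator $W_0$ is the operator $W$ for the same window with $m_\bullet$ replaced by $0$. The set $D$ and the centre $\cc$ do not change. So it suffices to check that its top eigenvalue $\theta^{(0)}$ satisfies $\rho^2(1-\theta^{(0)})\to\lambda$. The lower bound is Lemma \ref{FK}. For the upper bound, use $\phi$ as a test function in \eqref{energy}, with $\one_{\Xi^c}$ in place of $w$. By \eqref{nokill}, the second term tends to $0$, and $g$ changes by $o(1/\rho)$ in norm. Since $\langle g,(1-P)g\rangle^{1/2}$ is a seminorm bounded by $\sqrt2\|g\|$, the first term still tends to $\lambda$.

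\paragraph{Step 6: proof of (4).}
Let $s=\lceil\rho^2\rceil$. Since $P^{2s}(0,0)\le C\rho^{-d}$, the Cauchy--Schwarz inequality gives $\|W^sf\|_\infty\le C\|f\|$. By \eqref{WQ}, we also have $\|W^jf\|\le\theta^{j-1}\|f\|$. Let $T\ge2$ be an integer. Split the constant function $1$ into the indicators of $B(x,T^2\rho)$ and of its complement, and use Hoeffding's inequality for the second part. This gives, for every $x$,
\[
W^{Ts}1(x)\le CT^d\,\theta^{(T-1)s-1}+Ce^{-cT^3}.
\]
Fix $T$ large. For all large $\rho$, the right side is then at most $e^{-4\lambda T/5}$. The sequence $\|W^j1\|_\infty$ is nonincreasing and submultiplicative, so (4) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limitlaw}]
Since $\nu T_t=e^{-\lambda t}\nu$, equation \eqref{pde} gives
\begin{equation}\label{mass}
F(t):=e^{\lambda t}\nu(v_t^g)=\nu(g)-\int_0^te^{\lambda s}\nu\big((v_s^g)^2\big)\,ds .
\end{equation}
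So $F$ is nonincreasing and $\Phi(g)$ exists. By Jensen's inequality, $F'\le-e^{-\lambda t}F^2$, which implies $\Phi(g)\le\lambda$.

Put $b_t:=T_t1$, so that $b_t\le Ce^{-\lambda t}$. Starting from $0\le v_t^\beta\le\beta b_t$ and iterating \eqref{pde} twice, we get, as $\beta\downarrow0$ and uniformly in $t$ and on $B$,
\[
v_t^\beta=\beta b_t-\beta^2\int_0^tT_{t-s}(b_s^2)\,ds+O(\beta^3e^{-\lambda t}).
\]
Inserting this in \eqref{mass} gives
\begin{equation}\label{expand}
\Phi(\beta)=\beta-k_2\beta^2+k_3\beta^3+O(\beta^4),
\end{equation}
where
\[
k_2=\int_0^\infty e^{\lambda t}\nu(b_t^2)\,dt,\qquad k_3=2\int_0^\infty\!\!\int_0^te^{\lambda t}\nu\big(b_t\,T_{t-s}(b_s^2)\big)\,ds\,dt .
\]
In particular $K_d>0$, which completes the proof of (1).

A random measure satisfying \eqref{Ylaw} was constructed in Step 4 of the proof of Proposition \ref{key}, using only (1). Windows satisfying \eqref{good} exist by Section \ref{ann}. Taking $g(z)=\min\{1,(|z|-1)_+\}$ in \eqref{Ylaw} shows that $Y$ is carried by the closure of $B$. The bound $\Phi(g)\le\nu(g)$ shows that it does not charge $\partial B$. This proves (2).

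Taking $g=\beta\to\infty$ in \eqref{Ylaw} shows that $|Y|>0$ a.s., and \eqref{expand} gives $E|Y|=1/K_d$. If $|Y|$ were exponential, we would have $\Phi(\beta)=\beta/(1+\beta/K_d)$, and hence $k_3=k_2^2$. We show that $k_3>k_2^2$.

Let $p_t(z,z')$ be the kernel of $T_t$. Let $\xi$ be Brownian motion conditioned never to leave $B$, with transition density $e^{\lambda t}p_t(z,z')\varphi(z')/\varphi(z)$ and initial law $\nu$. For $s<t$, the pair $(\xi_s,\xi_t)$ has law $e^{\lambda t}b_s(z)p_{t-s}(z,z')\,dz\,\nu(dz')$. Therefore the bounded positive variable
\[
U:=\int_0^\infty b_t(\xi_t)\,dt
\]
satisfies $k_2=E[U]$ and $k_3=E[U^2]$. For any $T$ and $\delta$, the process $\xi$ stays in $\{|z|>1-\delta\}$ up to time $T$ with positive probability. On that event,
\[
U\le\int_0^T\sup_{|z|>1-\delta}b_t(z)\,dt+Ce^{-\lambda T}.
\]
The right side can be made arbitrarily small by taking first $T$ large and then $\delta$ small. So $U$ is not a.s.\ constant, and $k_3-k_2^2={\rm Var}(U)>0$.
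\end{proof}

\end{document}
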